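\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\vep}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Diff}{\operatorname{Diff}}

\begin{document}

\title{Specification, domination and indices of periodic points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study whether a diffeomorphism with the specification property, or with the weaker gluing orbit property, can have saddles of different indices. We show that it cannot if a dominated splitting separates the two indices, or if it is real-analytic and the manifold has dimension at most four. For strongly partially hyperbolic diffeomorphisms with one-dimensional center we characterize both properties completely. As an application, on every closed connected manifold there is a $C^1$-open and dense set of diffeomorphisms in which only the transitive Anosov ones have either property.
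\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

Let $f$ be a homeomorphism of a compact metric space $(X,d)$. For $n\ge0$ put
$$B_{\pm n}(x,\vep)=\{y: d(f^{\pm j}(y),f^{\pm j}(x))\le\vep\ \text{ for } 0\le j\le n\}.$$
Points $x_1,\dots,x_k$, lengths $n_1,\dots,n_k\ge 0$ and gaps $g_1,\dots,g_{k-1}\ge1$ are \emph{$\vep$-traced} by $x$ if $f^{t_i}(x)\in B_{n_i}(x_i,\vep)$ for all $i$, where $t_1=0$ and $t_{i+1}=t_i+n_i+g_i$. The map $f$ has Bowen's \emph{specification property} \cite{Bo} if for every $\vep>0$ there is $N(\vep)$ such that all data with gaps at least $N(\vep)$ are $\vep$-traced. It has the \emph{gluing orbit property} \cite{BV} if for every $\vep>0$ there is $N(\vep)$ such that any points and lengths are $\vep$-traced for some choice of gaps at most $N(\vep)$. Specification implies topological mixing and the gluing orbit property, and the latter implies transitivity. Both properties pass to $f^{-1}$.

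Transitive Anosov diffeomorphisms have the specification property. Sakai, Sumi and Yamamoto \cite{SSY} proved that no other diffeomorphism has it $C^1$-robustly, and Moriyasu, Sakai and Yamamoto \cite{MSY} proved the corresponding $C^1$-generic statement. These results rest on perturbations, so they do not decide whether a given diffeomorphism has the property. That question is the subject of this paper.

Throughout, $M$ is a closed connected manifold with $\dim M\ge2$, and $\Diff(M)$ is the space of $C^1$-diffeomorphisms with the $C^1$-topology. The \emph{index} of a hyperbolic periodic point $p$ is $u(p)=\dim W^u(p)$. A $Df$-invariant splitting $TM=E\oplus F$ into non-trivial bundles is \emph{dominated} if for some $k\ge1$ we have $\|Df^k(v)\|<\frac12\|Df^k(w)\|$ for all $x\in M$ and all unit vectors $v\in E(x)$, $w\in F(x)$. We call $f$ \emph{partially hyperbolic} if it has a dominated splitting $E^s\oplus E^c\oplus E^u$ with $E^s$ uniformly contracted and $E^u$ uniformly expanded, one of these two being allowed to be trivial. We write $\mathcal{SPH}_1(M)$ for the set of those $f$ for which both are non-trivial and $\dim E^c=1$.

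Following work of Bonatti, D\'iaz and Turcat on shadowing \cite{BDT}, Sumi, Varandas and Yamamoto found the following obstruction.

\begin{thm}[\cite{SVY}]\label{old}
A partially hyperbolic diffeomorphism does not have the specification property if it has hyperbolic periodic points $p,q$ with $u(p)<u(q)$ and either $u(p)=\dim E^u$ or $u(q)=\dim (E^c\oplus E^u)$.
\end{thm}

They later proved a version for flows \cite{SVY2}. Bomfim, Torres and Varandas \cite{BTV} extended Theorem~\ref{old} to the gluing orbit property, and they constructed partially hyperbolic skew products that do have this property. These obstructions use a uniformly hyperbolic bundle whose dimension matches one of the saddles. Our first result needs no such bundle and no hyperbolic periodic point.

\begin{maintheorem}\label{A}
Let $f\in\Diff(M)$ have a dominated splitting $TM=E\oplus F$. Assume that some ergodic measure has only negative Lyapunov exponents along $E$, and that some periodic orbit has a positive Lyapunov exponent along $E$. Then $f$ does not have the gluing orbit property.
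\end{maintheorem}

\begin{maincorollary}\label{index}
Let $f\in\Diff(M)$ have a dominated splitting $TM=E\oplus F$ and hyperbolic periodic points $p,q$ with $u(p)<u(q)$ and $u(p)\le\dim F\le u(q)$. Then $f$ does not have the gluing orbit property.
\end{maincorollary}

Theorem~\ref{old} is the case $F=E^u$, $\dim F=u(p)$, together with the case $E=E^s$, $\dim F=u(q)$. It was applied in \cite{SVY} to show that specification fails on an open and dense subset of the robustly transitive non-hyperbolic diffeomorphisms, provided that $\dim M=3$ or that one restricts to $\mathcal{SPH}_1(M)$. Corollary~\ref{index} allows us to drop all of these restrictions.

\begin{maincorollary}\label{dense}
There is an open and dense subset of $\Diff(M)$ on which the specification property, the gluing orbit property and being a transitive Anosov diffeomorphism are equivalent.
\end{maincorollary}

For one-dimensional center we obtain a necessary and sufficient condition. A \emph{center arc} is a regular $C^1$ arc $\gamma$ tangent to $E^c$, and $|\gamma|$ denotes its length. As in \cite{RRU}, $E^c$ is \emph{Lyapunov stable for $f$} if for every $\vep>0$ there is $\delta>0$ such that each center arc with $|\gamma|\le\delta$ satisfies $|f^n(\gamma)|\le\vep$ for all $n\ge0$.

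\begin{maintheorem}\label{B}
Let $f\in\mathcal{SPH}_1(M)$.
\begin{enumerate}
\item $f$ has the gluing orbit property if and only if it is transitive and $E^c$ is Lyapunov stable for $f$ or for $f^{-1}$.
\item $f$ has the specification property if and only if it is topologically mixing and $E^c$ is Lyapunov stable for $f$ or for $f^{-1}$.
\end{enumerate}
\end{maintheorem}

The first assertion of the next corollary answers \cite[Question 1]{ACCC} within $\mathcal{SPH}_1(M)$.

\begin{maincorollary}\label{center}
Let $f\in\mathcal{SPH}_1(M)$ have the gluing orbit property. If $f$ is topologically mixing, then it has the specification property. In any case, no two ergodic measures have non-zero center exponents of opposite signs.
\end{maincorollary}

The remaining results assume no invariant splitting at all.

\begin{maintheorem}\label{C}
Let $f$ be a real-analytic diffeomorphism with hyperbolic periodic points $p,q$ such that $1=u(p)<u(q)$ or $u(p)<u(q)=\dim M-1$. Then $f$ does not have the gluing orbit property.
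\end{maintheorem}

\begin{maincorollary}\label{four}
If $\dim M\le4$, then all hyperbolic periodic points of a real-analytic diffeomorphism with the gluing orbit property have the same index.
\end{maincorollary}

For arbitrary $C^1$-diffeomorphisms we have a sharpening of Ruelle's inequality. We write $\lambda^+=\max\{\lambda,0\}$.

\begin{maintheorem}\label{D}
Let $f\in\Diff(M)$ have the gluing orbit property and a hyperbolic periodic point of index $a$. Then every ergodic measure $\mu$, with Lyapunov exponents $\lambda_1\ge\lambda_2\ge\cdots$ counted with multiplicity, satisfies
$$h_\mu(f)\le\lambda_1^++\dots+\lambda_a^+.$$
\end{maintheorem}

\begin{maincorollary}\label{cons}
If a $C^2$-diffeomorphism with the gluing orbit property preserves an ergodic, absolutely continuous probability without zero exponents, then all its hyperbolic periodic points have the same index.
\end{maincorollary}

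We do not know whether \emph{every} diffeomorphism with the specification property has all its hyperbolic periodic points of the same index. Corollaries~\ref{index}, \ref{four} and \ref{cons} prove this only under their stated hypotheses. Assuming just partial hyperbolicity would not make the question easier, since the product of a counterexample with a sufficiently strong hyperbolic toral automorphism is a partially hyperbolic counterexample.

\section{Proof of Theorem \ref{A}}

Put $W^s_\vep(x)=\bigcap_{n\ge0}B_n(x,\vep)$ and $W^u_\vep(x)=\bigcap_{n\ge0}B_{-n}(x,\vep)$. The following compactness argument, which comes from \cite{SVY}, is used in all four proofs.

\begin{lem}\label{trace}
Let $f$ have the gluing orbit property, let $x\in M$ and $\vep>0$. Then
$$A_\vep(x)=\bigcup_{g=1}^{N(\vep)}f^g(W^u_\vep(x))$$
meets $W^s_\vep(y)$ for every $y\in M$.
\end{lem}

\begin{proof}
For each $n$ there is $g\le N(\vep)$ with $f^g(B_{-n}(x,\vep))\cap B_n(y,\vep)\ne\emptyset$. One value of $g$ occurs for infinitely many $n$, and for this value the sets are compact and nested.
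\end{proof}

Let $E\oplus F$ be dominated. By \cite{Gou} we may choose the metric so that $\|Df(v)\|\le\theta\|Df(w)\|$ for unit vectors $v\in E(x)$, $w\in F(x)$, with $\theta<1$. For nearby points $z,z'$ write $v(z,z')=\exp_z^{-1}(z')=v^E+v^F$, and call $(z,z')$ an \emph{$F$-pair} if $\|v^E\|\le\|v^F\|$. Since $f$ is $C^1$, for each $L\ge1$ we have, uniformly in $z$,
\begin{equation}\label{lin}
v(f^L(z),f^L(z'))=Df^L(v(z,z'))+o(d(z,z')).
\end{equation}
Hence there is $r>0$ such that
\begin{equation}\label{cone}
\text{if $(z,z')$ is an $F$-pair and $d(z,z')\le r$, then $(f(z),f(z'))$ is an $F$-pair.}
\end{equation}

\begin{lem}\label{pairs}
If an ergodic measure $\mu$ has only negative exponents along $E$, then there are $x\in M$ and $\vep_1>0$ such that any two points of $W^u_{\vep_1}(x)$ form an $F$-pair.
\end{lem}

\begin{proof}
Choose $L\ge1$ and $\eta>0$ so that $\phi=\|Df^L|_E\|+\eta$ satisfies $\int\log\phi\,d\mu<0$. By Birkhoff's theorem there is $x$ with $\prod_{i=1}^n\phi(f^{-iL}(x))\to0$. By \eqref{lin} there is $\vep_1\le r/2$ such that, whenever $z,z'$ are $\vep_1$-close to a point $y$ and do not form an $F$-pair,
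$$\|v^E(f^L(z),f^L(z'))\|\le\phi(y)\,\|v^E(z,z')\|.$$
Suppose that $z,z'\in W^u_{\vep_1}(x)$ do not form an $F$-pair. By \eqref{cone}, neither does any backward iterate of $(z,z')$. Thus $\|v^E(z,z')\|\le C\prod_{i=1}^n\phi(f^{-iL}(x))$ for all $n$. So $v^E(z,z')=0$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $q$ be a point of period $\pi$ with a positive exponent along $E$. Its strong unstable manifold, associated with all the eigenvalues of $Df^\pi(q)$ of modulus greater than one \cite{HPS}, is tangent at $q$ to some non-zero vector of $E(q)$. Moving from $q$ in this direction inside the manifold, we find $y\in W^u_{r/2}(q)$ such that $f^{-n\pi}(y)\to q$ and $(q,y)$ is not an $F$-pair. Take $x$ and $\vep_1$ from Lemma~\ref{pairs}. Choose $\vep\le\min\{\vep_1,r/4\}$ so small that no pair $(q',y')$ with $d(q',q)\le\vep$ and $d(y',y)\le\vep$ is an $F$-pair.

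Suppose that $f$ has the gluing orbit property. By Lemma~\ref{trace} there are points
$$z_n\in A_\vep(x)\cap W^s_\vep(f^{-n\pi}(y)).$$
Along a subsequence, $z_n=f^g(w_n)$ with $g$ fixed and $w_n\to w$ in $W^u_\vep(x)$. The limit $z=f^g(w)$ belongs to $W^s_\vep(q)$. Since $(w,w_n)$ is an $F$-pair, so is $(z,z_n)$ for large $n$. For $0\le j\le n\pi$ we have
$$d(f^j(z),f^j(z_n))\le\vep+d(f^j(q),f^{j-n\pi}(y))+\vep\le r.$$
By \eqref{cone}, $(f^{n\pi}(z),f^{n\pi}(z_n))$ is an $F$-pair. These two points are $\vep$-close to $q$ and $y$ respectively, contrary to the choice of $\vep$.
\end{proof}

\section{Proof of Theorem \ref{B}}

Let $f\in\mathcal{SPH}_1(M)$. Denote by $\cF^\sigma_r(x)$, $\sigma=s,u$, the closed ball of radius $r$ about $x$ in its strong stable or strong unstable leaf. We use an adapted metric, so that $f$ contracts stable leaves and $f^{-1}$ contracts unstable leaves by a factor $\lambda<1$. Let $K\ge1$ bound $\|Df^{\pm1}\|$.

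A \emph{path} from $y$ to $z$ consists of three possibly trivial legs: a center arc from $y$ to a point $y'$, a stable leg from $y'$ to a point $y''$, and an unstable leg from $y''$ to $z$. The last two legs are measured by the distance in the leaf. There are $r_0>0$ and $C\ge1$ with the following properties.
\begin{itemize}
\item[(P1)] If all legs of a path from $y$ to $z$ have length at most $r_0$, then they have length at most $Cd(y,z)$.
\item[(P2)] If $d(y,z)\le r_0/C$ and a center arc $\gamma$ extends a length $r_0$ on both sides of $y$, then there is a path as in (P1) whose first leg runs along $\gamma$.
\end{itemize}
Indeed, in a small chart the three bundles are almost constant. So the end point of a path, as a continuous function of its three legs, differs from a linear isomorphism by a small fraction of the norm. This gives (P1), and Brouwer's theorem gives (P2). The same holds with $s$ and $u$ exchanged. Every center arc can be prolonged, by Peano's theorem; we do not need uniqueness.

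\begin{lem}\label{thin}
Suppose that $E^c$ is not Lyapunov stable for $f$. Then there are $\vep_0>0$, points $y_k\to y$ and integers $n_k\to\infty$ such that, for $\vep\le\vep_0$, every accumulation point of a sequence $z_k\in B_{n_k}(y_k,\vep)$ lies in $\cF^s_{C\vep}(y)$.
\end{lem}

\begin{proof}
There are $\ell>0$, center arcs $\gamma_k$ with $|\gamma_k|\to0$, and integers $n_k\to\infty$ with $|f^{n_k}(\gamma_k)|>\ell$. Let $y_k\in\gamma_k$ be the point sent by $f^{n_k}$ to the midpoint of $f^{n_k}(\gamma_k)$. We may assume that $y_k\to y$. Choose $\vep_0$ with $C\vep_0<\ell/2$ and $KC\vep_0\le r_0$.

Join $y_k$ to $z_k$ by a path whose first leg runs along a prolongation of $\gamma_k$. By (P1) and induction on $j$, the legs of its image under $f^j$ have length at most $C\vep$ for $0\le j\le n_k$. Taking $j=n_k$, we see that the first leg of the original path is a subarc of $\gamma_k$, and that its last leg has length at most $\lambda^{n_k}C\vep$. Both lengths tend to zero, and the lemma follows from the continuity of $\cF^s$.
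\end{proof}

\begin{prop}\label{nec}
If $f$ has the gluing orbit property, then $E^c$ is Lyapunov stable for $f$ or for $f^{-1}$.
\end{prop}

\begin{proof}
Suppose not. Lemma~\ref{thin} gives $y_k\to y$ and $n_k$. Applied to $f^{-1}$, it gives $x_k\to x$ and $m_k$ such that the sets $B_{-m_k}(x_k,\vep)$ accumulate only on $\cF^u_{C\vep}(x)$. Fix $\vep$ so that $2\vep$ is admissible in both statements and $4KC\vep\le r_0$. Put
$$Z=\bigcup_{g=1}^{N(\vep)}f^{-g}(\cF^s_{C\vep}(y)).$$
We claim that $\cF^u_{C\vep}(w)$ meets $Z$ for every $w\in M$.

Let $0<\rho\le\vep$. The gluing orbit property at scale $\rho$ gives $w_k\in B_{-m_k}(x_k,\rho)$ and $h\le N(\rho)$ with $d(f^h(w_k),w)\le\rho$. Lemma~\ref{trace} at scale $\vep$ gives $z_k\in W^u_\vep(f^h(w_k))$ and $g\le N(\vep)$ with $f^g(z_k)\in W^s_\vep(y_k)$. Passing to a subsequence, we may assume that $h$ and $g$ do not depend on $k$, that $w_k\to w'$, and that $z_k\to z$. Then $z\in Z$.

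Both $w_k$ and $f^{-h}(z_k)$ belong to $B_{-m_k}(x_k,2\vep)$, so $w'$ and $f^{-h}(z)$ belong to $\cF^u_{2C\vep}(x)$. Their first $h$ iterates are $\vep$-close, so (P1) and induction give $z\in\cF^u_{C\vep}(f^h(w'))$. Since $d(f^h(w'),w)\le\rho$ and the compact set $Z$ does not depend on $\rho$, the claim follows by letting $\rho\to0$.

We finish with a dimension argument in the spirit of \cite{SVY}. Cover $Z$ by finitely many small compact stable discs $\Delta$. By (P1), the local unstable discs through distinct points of one $\Delta$ are disjoint. Thus $\bigcup_{z\in\Delta}\cF^u_{C\vep}(z)$ lies in a continuous injective image of a compact cell of dimension $\dim M-1$. By invariance of domain it is nowhere dense. According to the claim, finitely many of these sets cover $M$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Necessity follows from Proposition~\ref{nec}. For sufficiency we adapt Bowen's argument. We may assume that $E^c$ is Lyapunov stable for $f$. Then for each $\vep>0$ there is $\delta(\vep)\in(0,\vep)$ such that
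\begin{equation}\label{product}
d(x,y)\le\delta(\vep)\quad\Longrightarrow\quad\cF^u_\vep(x)\cap W^s_\vep(y)\ne\emptyset.
\end{equation}
Indeed, the point $y''$ of a short path from $y$ to $x$ lies in this intersection.

Fix $\vep$, put $\delta=\delta(\vep)$, and cover $M$ by finitely many open sets of diameter at most $\delta(\delta/2)$. Let $U\ni x$ and $V\ni y$ be two of them, and suppose that $w\in U\cap f^{-g}(V)$ with $g\ge1$. By \eqref{product} there is $z\in\cF^u_{\delta/2}(x)\cap W^s_{\delta/2}(w)$. Then $d(f^g(z),y)\le\delta$, and a second use of \eqref{product} gives
\begin{equation}\label{link}
f^g(\cF^u_{2\vep}(x))\cap W^s_\vep(y)\ne\emptyset.
\end{equation}
If $f$ is transitive, there is therefore $N$ such that any $x,y$ satisfy \eqref{link} for some $1\le g\le N$. If $f$ is mixing, there is $N$ such that any $x,y$ satisfy \eqref{link} for all $g\ge N$.

Given points $x_i$ and lengths $n_i$, put $a_1=x_1$. Using \eqref{link}, with a bounded gap in the first case and the prescribed gap in the second, choose successively $a_{i+1}$ with
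$$f^{t_i+n_i}(a_{i+1})\in\cF^u_{2\vep}(f^{t_i+n_i}(a_i)),\qquad f^{t_{i+1}}(a_{i+1})\in W^s_\vep(x_{i+1}).$$
For $t\le t_i+n_i$ we have
$$d(f^t(a_k),f^t(a_i))\le\sum_{l=i}^{k-1}2\vep\lambda^{t_l+n_l-t}\le\frac{2\vep}{1-\lambda}.$$
So $a_k$ traces the data with error at most $\vep+2\vep/(1-\lambda)$.
\end{proof}

\section{Proof of Theorem \ref{C}}

The idea is to choose a point $z\in W^u(p)\cap W^s(q)$ at which the contact is as weak as possible. The curves in $W^u(p)$ that trace orbits passing near $z$ then have the same type of contact, and this forces them to leave $q$ in a thin set of directions. True orbits, however, leave in all directions.

The first three lemmas concern a hyperbolic fixed saddle of a $C^\infty$-diffeomorphism. A function of one variable is \emph{flat} if its Taylor series at $0$ vanishes. We work in a small box $U=\{|\xi|\le r,\ |\zeta|\le r\}$, with coordinates in which the local stable and unstable manifolds are $\{\xi=0\}$ and $\{\zeta=0\}$. The norms are chosen so that $f$ expands $|\xi|$ and contracts $|\zeta|$ on $U$.

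\begin{lem}\label{normal}
Near a fixed saddle of index $b$, the $C^\infty$ coordinates $(\xi,\zeta)$ and the box $U$ can be chosen so that the following holds. There is a polynomial map $P=ODH$ of $\R^b$, with commuting factors, such that:
\begin{enumerate}
\item $O$ is linear and generates a relatively compact group, and $D$ is diagonal with entries $e^{w_1},\dots,e^{w_b}$, where $w_i>0$;
\item $\xi_i\circ H^m=\sum_{l=0}^L\binom ml\varphi_{i,l}$ for all $m$, with fixed polynomials $\varphi_{i,l}$ vanishing at $0$;
\item there are $C>0$ and $\theta<1$ such that, if $x,f(x),\dots,f^m(x)\in U$, then
$$|\xi(x)|\le C\theta^m\quad\text{and}\quad|\xi(f^m(x))-P^m(\xi(x))|\le C\theta^m.$$
\end{enumerate}
\end{lem}

\begin{proof}
Write the semisimple part of the derivative as a commuting product $OD$, where $D$ has positive eigenvalues and $O$ has eigenvalues of modulus one. Choose coordinates diagonalizing $D$, and give each coordinate the logarithm of its eigenvalue as weight. By the Poincar\'e--Dulac theorem, $f$ is formally conjugate to a series with only resonant terms, which therefore commutes with $O$ and $D$. Every monomial in a component of this series has the weight of that component. So the series has the form
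\begin{equation}\label{nf}
(\xi,\zeta)\mapsto(P(\xi)+R(\xi,\zeta),\ T(\xi,\zeta)).
\end{equation}
Here $P_i$ is a polynomial of weight $w_i$, and $T$ lies in the ideal generated by the $\zeta_j$. For some $\beta>0$, each $R_i$ lies in the ideal generated by finitely many monomials $\zeta_j\xi^I$ in which $\xi^I$ has weight at least $w_i+\beta$. By Borel's theorem, the series is the Taylor series of a $C^\infty$ germ of the same form. The Sternberg--Chen theorem says that formally conjugate hyperbolic $C^\infty$ germs are $C^\infty$-conjugate (\cite{Ch}, \cite[\S6.6]{KH}). So we may assume that $f$ is given by \eqref{nf}.

Restrict $O$ and $D$ to $\R^b$ and put $H=(OD)^{-1}P$. This map has unipotent linear part. The operator $H^*\varphi=\varphi\circ H$ preserves the finite-dimensional space of polynomials of weight $w_i$. It is unipotent there, as one sees by filtering by degree. This gives (2) with $\varphi_{i,l}=(H^*-I)^l\xi_i$.

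To prove (3), put $\rho(\xi)=\max_i|\xi_i|^{1/w_i}$, so that $|R_i|\le C|\zeta|\rho(\xi)^{w_i+\beta}$. For $l\in\mathbb Z$, the $i$-th component of $P^l$ is $e^{lw_i}$ times a polynomial of weight $w_i$ with coefficients $O((1+|l|)^L)$. By the mean value theorem, for $l\ge0$,
\begin{equation}\label{error}
\big|\big(P^l(P\xi+R)-P^l(P\xi)\big)_i\big|\le C(1+l)^Le^{lw_i}|\zeta|\,\rho(\xi)^{w_i+\beta}.
\end{equation}
Choose $\alpha<1$ with $\alpha(w_i+\beta)>w_i$ for all $i$. The bound for negative powers of $P$ gives an $n$ with $\rho(P^n\xi)\ge2e^{\alpha n}\rho(\xi)$ for all $\xi$. After shrinking $U$, \eqref{error} gives $\rho(\xi(f^n(x)))\ge e^{\alpha n}\rho(\xi(x))$ on $U$.

Thus an orbit segment $(\xi^j,\zeta^j)_{0\le j\le m}$ in $U$ satisfies $\rho(\xi^j)\le Ce^{-\alpha(m-j)}$. This proves the first estimate. Moreover, $|\zeta^j|$ decays exponentially in $j$. In the sum
$$\xi^m-P^m(\xi^0)=\sum_{j=0}^{m-1}\big(P^{m-j-1}(\xi^{j+1})-P^{m-j-1}(P\xi^j)\big),$$
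\eqref{error} bounds the $j$-th term by $C\theta_1^{j}\theta_1^{m-j}$ for some $\theta_1<1$. This proves the second estimate.
\end{proof}

Fix a sequence $m_j\to\infty$ with $O^{m_j}\to I$. Let $\Gamma$ be the set of germs of $C^\infty$ curves $\gamma$ such that $\gamma(0)\in\{\xi=0\}\cap\operatorname{int}U$ and $\xi\circ\gamma$ is not flat. The \emph{type} of $\gamma$ is the vector of orders of vanishing at $0$ of the functions $\varphi_{i,l}\circ\xi\circ\gamma$. Its entries lie in $\mathbb N\cup\{\infty\}$. We call $\omega\in\R^b$ an \emph{exit} of $\gamma$ if, along a subsequence of $j$, there are $\tau_j\to0$ such that $\gamma(\tau_j)$ stays in $U$ for $m_j$ iterates and $\xi(f^{m_j}(\gamma(\tau_j)))\to\omega$. Type and exits do not change under reparametrization.

\begin{lem}\label{exit}
Let $b\ge2$ and $\gamma\in\Gamma$. There is a nowhere dense set $Y\subset\R^b$ with the following property. If $\gamma_n\in\Gamma$ have the type of $\gamma$, their Taylor coefficients converge to those of $\gamma$, and $\omega_n\to\omega$ with $\omega_n$ an exit of $\gamma_n$, then $\omega\in Y$.
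\end{lem}

\begin{proof}
Consider first an exit $\omega$ of $\gamma$ itself, and write $m=m_j$, $\tau=\tau_j$. Since $\xi\circ\gamma$ is not flat, Lemma~\ref{normal}(3) shows that $\tau$ is exponentially small in $m$, and that
$$\omega_i=\lim e^{mw_i}\sum_l\binom ml\varphi_{i,l}(\xi(\gamma(\tau))).$$
If all the functions $\varphi_{i,l}\circ\xi\circ\gamma$, $0\le l\le L$, are flat, then $\omega_i=0$. Otherwise let $k_i$ be their least order, let $l_i$ be the largest $l$ attaining it, and let $c_i\neq0$ be the corresponding leading coefficient. The other terms are relatively $O(1/m)$ or $O(m^L|\tau|)$, so
$$\omega_i=\lim c_i\,e^{mw_i}\binom m{l_i}\tau^{k_i}.$$
If $\omega_1\omega_2\ne0$, eliminating $\tau$ gives
\begin{equation}\label{ratio}
\frac{|\omega_1|^{k_2}}{|\omega_2|^{k_1}}=\kappa\,\frac{|c_1|^{k_2}}{|c_2|^{k_1}},
\qquad
\kappa=\lim_{m\to\infty}\frac{\big(e^{mw_1}\binom m{l_1}\big)^{k_2}}{\big(e^{mw_2}\binom m{l_2}\big)^{k_1}}\in[0,\infty].
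\end{equation}
The numbers $k_i$, $l_i$ and $\kappa$ depend only on the type, and the coefficients $c_i$ of $\gamma_n$ converge to those of $\gamma$. So we can take for $Y$ the union of $\{\omega_1\omega_2=0\}$ with the set defined by \eqref{ratio}. The latter set is omitted if \eqref{ratio} is undefined or has no solution.
\end{proof}

Next we need a $C^\infty$ version, for curves, of the singular inclination lemma; compare \cite{Ra}.

\begin{lem}\label{incl}
Let $U$ be a small box about a fixed saddle of index one, and let $\sigma\in\Gamma$. Suppose that, along a sequence $n\to\infty$, we have $\tau_n\to0$, the point $\sigma(\tau_n)$ stays in $U$ for $n$ iterates, and $\xi(f^n(\sigma(\tau_n)))$ is bounded away from zero. Then for large $n$ the germ of $f^n\circ\sigma$ at $\tau_n$ is a graph over $\xi$. For each $k\geq 1$, the $k$-th derivative of this graph at the base point tends to zero.
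\end{lem}

\begin{proof}
Use the coordinate $t=\log|\xi|$, so that $\partial_t=\xi\partial_\xi$. Then $f$ reads $(t,\zeta)\mapsto(t+a,T)$, where $a$ and $T$ are smooth functions of $(\xi,\zeta)$, $T(\xi,0)=0$ and $\|T_\zeta\|\le\theta<1$. The orbit $(\xi^j,\zeta^j)$ of $\sigma(\tau_n)$ satisfies $|\xi^j|\le C\theta^{n-j}$ and $|\zeta^j|\le C\theta^j$.

Since $\xi\circ\sigma$ has finite order, near $\tau_n$ the curve $\sigma$ is a graph $\zeta=\psi_0(t)$. Along $\sigma$ the derivation $d/dt$ equals $\frac{\xi\circ\sigma}{(\xi\circ\sigma)'}\frac d{d\tau}$, a smooth vector field vanishing at $\tau=0$. Hence each derivative $\psi_0^{(k)}$, $k\ge1$, at the base point tends to zero as $n\to\infty$.

The successive image graphs satisfy $\psi_{j+1}(t+a)=T$. At the base points,
$$\psi_{j+1}'=\Delta_j^{-1}(T_t+T_\zeta\psi_j'),\qquad\Delta_j=1+a_t+a_\zeta\psi_j'.$$
Here $a_t=O(|\xi|)$ and $T_t=O(|\xi||\zeta|)$. Since $U$ is small, the slopes remain small and $\Delta_j$ remains close to $1$, so the images are indeed graphs. It also follows that $|\psi_j'|\le C\theta_1^j$ with $\theta_1<1$. For $k\ge2$,
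$$\psi_{j+1}^{(k)}=\Delta_j^{-k}(T_\zeta-\psi_{j+1}'a_\zeta)\,\psi_j^{(k)}+Q_k(\xi^j,\zeta^j,\psi_j',\dots,\psi_j^{(k-1)}).$$
The function $Q_k$ is smooth and vanishes when all its arguments but the first vanish, because $\{\zeta=0\}$ is invariant. The linear coefficient has norm at most $\theta(1+C_k(\theta^{n-j}+\theta_1^j))$, so a product of $i$ consecutive coefficients has norm $O(\theta^i)$, uniformly in $n$. Induction on $k$ gives $|\psi_j^{(k)}|\le C_k\theta_k^j$ with $\theta_k<1$. Take $j=n$ and return to the coordinate $\xi$, which is bounded away from zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Passing to $f^{-1}$ if necessary, assume that $1=u(p)<u(q)$. Suppose that $f$ has the gluing orbit property. Then $f$ is transitive, so $p$ and $q$ are saddles. Let $\cW$ be the union of the unstable curves of the points of the orbit of $p$.

\smallskip
\emph{Step 1: contacts have finite order.} Suppose that $\cW$ has contact of infinite order at a point $z$ with the stable manifold of one of the two periodic orbits. By analyticity, an arc $J\subset\cW$ around $z$ lies in that stable manifold. For small $\vep$ we have $W^u_\vep(z)\subset J$. By Lemma~\ref{trace}, $J$ then meets the stable manifold of the other orbit as well, which is absurd. This is the only use of analyticity.

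By Lemma~\ref{trace} again,
\begin{equation}\label{arcs}
\begin{gathered}
\text{for each $\vep>0$ there is a finite union $A$ of compact arcs of $\cW$}\\
\text{that meets $W^s_\vep(y)$ for every $y\in M$.}
\end{gathered}
\end{equation}
This and the finite order of contacts are all that we use below. Both persist when $f$ is replaced by an iterate, so we assume that $p$ and $q$ are fixed.

\smallskip
\emph{Step 2: a connection of minimal type.} Let $U$ be the box at $q$ given by Lemma~\ref{normal}. The set
$$\mathcal H=\cW\cap\{\xi=0\}\cap\operatorname{int}U$$
is non-empty by \eqref{arcs}. For $z\in\mathcal H$, the germ $\gamma_z$ of $\cW$ at $z$ belongs to $\Gamma$ by Step 1. Since $\mathbb N\cup\{\infty\}$ is well ordered, we can fix $z\in\mathcal H$ whose type is minimal for the componentwise order. After renaming the points of the original orbit of $p$, we have $z\in W^u(p)$. Let $U_p$ be a box at $p$ as in Lemma~\ref{incl}. Choose $n_0$ so that $x=f^{-n_0}(z)$ lies on the local unstable curve of $p$, in the interior of $U_p$.

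Let $Y$ be given by Lemma~\ref{exit} for $\gamma_z$, and fix $\omega\notin Y$ with $|\omega|<r$. Apply the usual inclination lemma to the disc $\{\zeta=\zeta(z)\}$. We obtain points $y_j\to z$ that stay in $U$ for $m_j$ iterates and satisfy $\xi(f^{m_j}(y_j))\to\omega$. Since $|\xi|$ increases and $|\zeta|$ decreases, these orbit segments lie in a fixed compact subset of $\operatorname{int}U$ for large $j$.

\smallskip
\emph{Step 3: tracing these orbits.} Let $\vep$ be small and take $A$ from \eqref{arcs}. For all $n$ and $j$ choose
$$a_{n,j}\in A\cap W^s_\vep(f^{-n-n_0}(y_j)).$$
Fix $n$. Along a subsequence of $j$, the points $a_{n,j}$ converge, within one arc of $A$, to a point $a_n\in W^s_\vep(f^{-n}(x))$. The point $z_n=f^{n+n_0}(a_n)$ lies in $W^s_\vep(z)$, hence in $\mathcal H$. The points $f^{n+n_0}(a_{n,j})$ converge to $z_n$ along $\gamma_{z_n}$, and they follow the orbits of the $y_j$ within $\vep$. Therefore $\gamma_{z_n}$ has an exit at distance $O(\vep)$ from $\omega$.

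Now let $n\to\infty$. Along a subsequence, the $a_n$ converge, within one arc of $A$, to a point of $W^s_\vep(p)$. At that point the arc has finite order contact with $W^s(p)$. The point $a_n$ stays in $U_p$ for $n$ iterates, and $d(f^n(a_n),x)\le\vep$. By Lemma~\ref{incl}, we can choose $n=n(\vep)$ so that the germ of $\cW$ at $f^n(a_n)$ is a graph over the local unstable curve of $p$ whose derivatives of orders $1\le k\le1/\vep$ are smaller than $\vep$. Put $z(\vep)=z_{n(\vep)}$.

Finally let $\vep\to0$. Parametrize the germs $\gamma_{z(\vep)}$ as the images of these graphs under $f^{n_0}$. Their Taylor coefficients then converge to those of $\gamma_z$. Orders of vanishing are upper semicontinuous, so for small $\vep$ the type of $\gamma_{z(\vep)}$ is componentwise at most that of $\gamma_z$. By minimality the two types are equal. The germs $\gamma_{z(\vep)}$ have exits converging to $\omega$, so Lemma~\ref{exit} gives $\omega\in Y$. This is a contradiction.
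\end{proof}

\section{Proof of Theorem \ref{D}}

We combine Lemma~\ref{trace} with a covering argument of the kind used for Ruelle's inequality \cite{Ru}.

\begin{proof}[Proof of Theorem \ref{D}]
Let $p$ be the periodic point. Transitivity gives $a\ge1$. Put $t=\lambda_a^+$. For $L\ge1$ let $s_i(x)$ be the singular values of $Df^L(x)$, and define
$$\psi_L(x)=\sum_i\log^+(e^{-Lt}s_i(x)).$$
By Oseledets' theorem,
\begin{equation}\label{limit}
at+\frac1L\int\psi_L\,d\mu\ \longrightarrow\ at+\sum_i(\lambda_i-t)^+=\sum_{i\le a}\lambda_i^+.
\end{equation}
Fix $L$ and put $G=f^L$. Choose an ergodic component $\nu$ of $\mu$ for $G$ with $\int\psi_L\,d\nu\le\int\psi_L\,d\mu$. It satisfies $h_\nu(G)=Lh_\mu(f)$.

Let $\vep$ be small. Then $\psi_L$ varies by at most $1$ over distances at most $2\vep$. Moreover, the image under $G$ of a ball with center $c$ and radius $r\le\vep$ lies within distance $r$ of an ellipsoid with semi-axes $s_i(c)r$. So this image is covered by at most $C_0e^{\psi_L(c)}$ balls of radius $e^{Lt}r$, where $C_0$ depends only on $\dim M$.

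The set $A_\vep(p)$ lies in finitely many $C^1$ discs of dimension $a$. Cover it by at most $C_1e^{nLta}$ balls of radius $\vep e^{-nLt}$, with $C_1$ independent of $n$. Cover the image of each ball as above, and repeat this $n$ times. We obtain one tree of depth $n$ for each initial ball, and all the balls in these trees have radius at most $\vep$.

Let $X_n$ be the set of $x$ with $\sum_{j<n}\psi_L(G^j(x))\le n(\int\psi_L\,d\mu+1)$. Then $\nu(X_n)\to1$. For $x\in X_n$, the orbit of a point of $A_\vep(p)\cap W^s_\vep(x)$ determines a branch of one tree whose $j$-th center is $2\vep$-close to $G^j(x)$. Along this branch, the product of the numbers of children is at most $Q^n$, where $Q=C_0\exp(\int\psi_L\,d\mu+2)$. The reciprocals of these products, summed over all the branches of a tree, equal $1$. So each tree has at most $Q^n$ such branches.

Hence $X_n$ is covered by $C_1e^{nLta}Q^n$ dynamical balls for $G$ of length $n$ and radius $4\vep$. Since $\vep$ is arbitrarily small, Katok's entropy formula \cite[Theorem 1.1]{Ka} gives
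$$Lh_\mu(f)\le Lta+\int\psi_L\,d\mu+\log C_0+2.$$
Divide by $L$ and use \eqref{limit}.
\end{proof}

\section{Proofs of corollaries}

\begin{proof}[Proof of Corollary \ref{index}]
One of the inequalities $u(p)\le\dim F\le u(q)$ is strict. Replacing $f$ by $f^{-1}$ and exchanging $p$ with $q$ and $E$ with $F$ if necessary, we may assume that $u(p)\le\dim F<u(q)$. By domination, the exponents of a periodic orbit along $E$ are its $\dim E$ smallest ones. They are all negative at $p$, and one of them is positive at $q$. So Theorem~\ref{A} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{dense}]
Let $\mathcal P$ be the union of the set of Anosov diffeomorphisms and the interior of the set of diffeomorphisms without the gluing orbit property. This set is open, and the three conditions are equivalent on it by \cite{Bo}. Suppose that $\mathcal P$ misses a non-empty open set $\mathcal V$. Then the gluing orbit property is dense in $\mathcal V$. Chain transitivity is a closed condition, so every $f\in\mathcal V$ is chain transitive. In particular, no $f\in\mathcal V$ has a sink or a source.

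Hyperbolic periodic points persist. So, after shrinking $\mathcal V$ around a map with the largest number of indices, the set $I$ of indices of hyperbolic periodic points is the same for all $f\in\mathcal V$. Some $f\in\mathcal V$ has a non-hyperbolic periodic point. Otherwise every $f\in\mathcal V$ would satisfy Axiom A without cycles \cite{Ha}, and would be Anosov by chain transitivity. By Franks' lemma \cite{Fr}, this point can be made hyperbolic with either of two different indices. Thus $\min I<\max I$.

By \cite{BC}, $M$ is a homoclinic class for generic $f\in\mathcal V$. Fix such an $f$. It has periodic orbits $\gamma_n$ converging to $M$ in the Hausdorff topology. Let $E_1\oplus\dots\oplus E_m$ be its finest dominated splitting, where possibly $m=1$. We use the following case of \cite[Theorem 2]{BB}: given a neighborhood of $f$, for all large $n$ it contains a diffeomorphism that preserves $\gamma_n$ and for which the exponents of $\gamma_n$ corresponding to each $E_j$ are replaced by their average. One more small perturbation, multiplying the derivatives along $\gamma_n$ by a scalar, makes $\gamma_n$ hyperbolic. Its index is then $\dim F$, where $F=E_{j+1}\oplus\dots\oplus E_m$ for some $0\le j\le m$.

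Hence $\dim F\in I$, and $0<j<m$ because there are no sinks or sources. So $f$ satisfies the hypotheses of Corollary~\ref{index}, with periodic points of indices $\min I$ and $\max I$. These hypotheses are open, which contradicts the density of the gluing orbit property in $\mathcal V$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{center}]
The first assertion is immediate from Theorem~\ref{B}. Suppose that an ergodic measure has positive center exponent. By Birkhoff's theorem there are $\eta>0$ and $x\in M$ such that
$$\prod_{i=0}^{n-1}\big(\|Df^{-1}|_{E^c(f^{-i}(x))}\|+\eta\big)\to0.$$
If $\gamma$ is a sufficiently short center arc through $x$, then by induction $|f^{-n}(\gamma)|/|\gamma|$ is at most this product. Thus $|f^{-n}(\gamma)|\to0$, and $E^c$ is not Lyapunov stable for $f$. In the same way, a negative center exponent rules out Lyapunov stability for $f^{-1}$. By Theorem~\ref{B}, the two signs cannot both occur.
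\end{proof}

\begin{proof}[Proof of Corollary \ref{four}]
By transitivity, all indices lie between $1$ and $\dim M-1\le3$. If two of them differ, then the smaller is $1$ or the larger is $\dim M-1$. This contradicts Theorem~\ref{C}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cons}]
Let $b$ be the number of positive exponents of the measure, and let $p$ be a hyperbolic periodic point. By Pesin's formula \cite{Ma}, the entropy equals $\lambda_1+\dots+\lambda_b$. So Theorem~\ref{D} gives $u(p)\ge b$. The same argument for $f^{-1}$ gives $\dim M-u(p)\ge\dim M-b$. Hence $u(p)=b$.
\end{proof}

\end{document}
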